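# Exact Large Deviations of Work in a Nonlinear Oscillator Driven into Bistability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the complete large-deviation function of the work done on a resonantly driven Duffing oscillator, in the rotating-wave description, for weak noise and long observation times. The result holds for every value of the work and throughout the bistable region, including the bifurcation lines and the cusp. Earlier treatments of this system gave the work variance and the statistics of interstate switching. We prove that the rarer fluctuations are produced most probably by vibrations of constant amplitude and phase. The rate function vanishes between the powers absorbed in the two coexisting states, has sextic tails, and obeys the fluctuation theorem with the conventional slope $1/k_BT$. Beyond the upper bifurcation, at weak damping, modulated vibrations are more probable and the formula fails.

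---

When a periodic force acts on a small system in contact with a heat bath, the work $W_\tau$ delivered in a time $\tau$ is random and can be negative. The steady-state fluctuation theorem [1,2] relates the two signs at long times:

$$\ln[P(W_\tau)/P(-W_\tau)]\simeq W_\tau/k_BT. \tag{1}$$

For a linear oscillator the work is Gaussian, and Eq. (1) says that its variance is $2k_BT$ times its mean. This has been confirmed experimentally [3].

A strongly driven nonlinear oscillator has two coexisting vibrational states and switches between them at rates that are exponentially small in the inverse noise intensity [4]. Dykman [5] predicted that switching produces an exponentially high peak in the work variance. Zhou, Dong, Stambaugh and Chan [6] observed this peak in a micromechanical oscillator. From a Gaussian fit they inferred that the slope in Eq. (1) differs from $1/k_BT$. Related theories treat currents in two-state models [7], at first-order transitions [8,9], in Kerr resonators [10,11] and near bifurcations [12]. They do not determine the work distribution of the bistable oscillator far from its typical values.

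For weak noise, such distributions are governed by a minimization over all closed paths [13,14]. The minimization becomes explicit if the optimal path is time independent. This assumption is known as the additivity principle [15], and it can be false [16]. To our knowledge, the minimization has not been solved for the bistable oscillator.

In this paper, we solve it. First, we reduce the problem to the construction of certain planar vector fields and recover the linear regime. Next, we construct these fields throughout the bistable region. Finally, we compare the result with Refs. [5,6] and show that it can fail outside bistability.

We consider the oscillator of Ref. [6],

$$\ddot\theta+2\Gamma\dot\theta+\omega_0^2\theta+\beta\theta^3=h_d\cos\omega_dt+\text{white noise},$$

with moment of inertia $I_0$, effective temperature $T$ and $\beta<0$. The case $\beta>0$ follows by complex conjugation and reversal of the detuning. Put $\theta=(8\omega_d/3|\beta|)^{1/2}\,\mathrm{Im}(ze^{i\omega_dt})$, $z=x+iy$ and $n=r^2=|z|^2$. The standard rotating-wave equation [4] is

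$$dz=v(z)\,dt+\sqrt{2\Theta}\,d\mathcal B,\qquad v=f-(\Gamma+i\Omega)z,\qquad \Omega=n-\Delta. \tag{2}$$

Here $\mathcal B$ is a planar Brownian motion, $\Delta=\omega_0-\omega_d$ and $f=h_d(3|\beta|/32\omega_d^3)^{1/2}$. With energy measured in units of $8I_0\omega_d^3/3|\beta|$, we have $\Theta=\Gamma k_BT$ and

$$W_\tau=\int_0^\tau fx\,dt. \tag{3}$$

All our statements concern Eqs. (2) and (3), with $\Gamma,f>0$ and with either a fixed initial point or the steady state.

The noiseless states solve $G(n)\equiv n(\Gamma^2+\Omega^2)=f^2$. The *bistable region* is where this cubic has three real roots $n_L\le n_S\le n_H$, possibly repeated. There $\Delta^2\ge3\Gamma^2$ and $n_L\le2\Delta/3\le n_H$. The low and high states absorb the powers $q_{L,H}=\Gamma n_{L,H}$. Define

$$E(\gamma)=\min_{n\ge0}\left[(F-f)^2+\sigma n\right],\qquad F=\sqrt{n(\gamma^2+\Omega^2)},\qquad\sigma=\Gamma^2-\gamma^2, \tag{4}$$

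$$I_s(q)=\tfrac14\min_y|v(q/f+iy)|^2.$$

**Theorem.** *In the bistable region, let $\Theta\to0$ and $\tau\to\infty$, with no relation imposed between them. For every real $\eta$,*

$$\frac\Theta\tau\ln\langle e^{\eta W_\tau/\Theta}\rangle\to-\tfrac14E(\Gamma+2\eta). \tag{5}$$

*The work obeys the large deviation principle $P(W_\tau\approx q\tau)\asymp e^{-\tau I(q)/\Theta}$, where*

$$I(q)=\begin{cases}0,&q_L\le q\le q_H,\\ \Gamma|q|,&-q_H\le q\le-q_L,\\ I_s(q),&\text{otherwise.}\end{cases} \tag{6}$$

To prove this, write $z\cdot z'=\mathrm{Re}(\bar zz')$, set $\gamma=\Gamma+2\eta$, and introduce

$$V_\gamma=(\Omega-i\gamma)z+if,\qquad B=\operatorname{div}V_\gamma=4n-2\Delta,$$

$$U=|v|^2-4\eta fx=|V_\gamma|^2+\sigma n.$$

Minimizing first over the phase of $z$ shows that $\min U=E$. Thus $-E/4$ is the Legendre transform of $I_s$. Let $w=\sqrt{U-E}$. The central claim is that every closed path satisfies

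$$\oint\left[|\dot z-v|^2-4\eta fx-E\right]dt\ge0. \tag{7}$$

We first show that (7) implies (5) and a large deviation principle with the convex hull of $I_s$. The reduction to closed paths follows the idea of Refs. [13,14]. We give the argument because the nonconservative force in (2) is unbounded, which those works exclude.

By Itô's formula, for a deterministic $c(t)\ge0$ the exponential of

$$\Theta^{-1}\Big\{cn-\int\big[\dot cn+2c(fx-\Gamma n)+4c^2n+4c\Theta\big]dt\Big\}$$

is a supermartingale. Taking $c=\Gamma/4$ gives nonexplosion, exponential tightness, and $\langle e^{\Gamma n/4\Theta}\rangle\le e^{{\rm const}/\Theta}$ in the steady state. Letting $c$ rise linearly from $\Gamma/8$ to $3\Gamma/8$ over a time $\tau_0\ge2/\Gamma$ gives, for every $\eta$,

$$\big\langle e^{[\eta W_{\tau_0}+3\Gamma n(\tau_0)/8]/\Theta}\big\rangle_z\le e^{[\Gamma|z|^2/8+C_\eta\tau_0]/\Theta}. \tag{8}$$

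On a fixed time interval we may therefore use the Freidlin–Wentzell principle, with action $\frac14\int|\dot z-v|^2dt$, and Varadhan's lemma, uniformly over bounded initial points [17].

Consider $\Theta\ln\langle\exp\{[\eta W_{\tau_0}+\Gamma(n(\tau_0)-n(0))/4]/\Theta\}\rangle_z$. For large $|z|$ it is at most $-\tau_0E/4$, by (8). For the remaining $z$, its upper limit as $\Theta\to0$ is bounded by the supremum over paths of

$$\int_0^{\tau_0}\left[\eta fx+\Gamma\dot n/4-|\dot z-v|^2/4\right]dt.$$

The integrand is at most $(\eta+\Gamma/2)fx-\Gamma^2n/4$, which is below $-E/4$ outside a fixed disk. The part of a path between its first and last visits to this disk can be closed at bounded cost. By (7), the supremum is then at most $-\tau_0E/4$ plus a constant independent of $\tau_0$. Iterating with the Markov property, using (8) on the last block, and taking $\tau_0$ large gives the upper bound in (5). Chebyshev's inequality gives the large-deviation upper bound.

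Conversely, the Freidlin–Wentzell lower bound on successive unit intervals shows that staying near a point $z$ costs, per unit time, arbitrarily little more than $|v(z)|^2/4$. Dividing the time between two points attains the convex hull of $I_s$. This proves both lower bounds.

It remains to prove (7). Its left side equals $\oint(|\dot z|^2+w^2)dt-2\oint v\cdot dz$, which is at least $2\oint w|dz|-2\oint v\cdot dz$. By polygonal approximation it suffices to treat a simple loop, for which $\oint v\cdot dz=\pm\iint B$. By the divergence theorem, (7) follows if there are two fields $V^\pm$ with

$$|V^\pm|\le w,\qquad \operatorname{div}V^-\le B\le\operatorname{div}V^+. \tag{9}$$

Divergences are understood as distributions, since the fields can be mollified. This device is the continuous flow–cut duality [18], and it is related to the subsolution formula for Mañé's critical value [19]. For a proposed field $V$ we write $M=w^2-|V|^2$.

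In the linear regime $\Omega$ is constant, $B=2\Omega$, and $w^2=(\Gamma^2+\Omega^2)|z-z_*|^2$, where $z_*$ minimizes $U$. The choice $V^\pm=\Omega(z-z_*)$ satisfies (9). Then $E=\sigma f^2/(\Gamma^2+\Omega^2)$ is quadratic in $\eta$, and we recover the Gaussian with variance $2k_BT\langle W_\tau\rangle$.

Next, we turn to the bistable regime. The reflection $x\to-x$ reverses the sign of $\gamma$ in $U$ and preserves $B$, so we take $\gamma\ge0$. For $\sigma=0$ we use $V^\pm=V_\Gamma$. For $\sigma\ne0$ we need to locate the minimizer $n_*$ in (4).

The minimized function equals $G+f^2-2f\sqrt{G-\sigma n}$. It decreases near $n=0$, so $n_*>0$. At fixed $G$ it is strictly monotone in $n$. Hence $n_*$ is the smallest solution of $G(n)=G(n_*)$ if $\sigma>0$, and the largest if $\sigma<0$. In both cases $G'(n_*)\ge0$. For $\sigma>0$, the bound $\Omega(n_L)^2\ge\Gamma^2/3$ gives $F(n_L)\ge f/2$. Comparison with $n=n_L$ then yields

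$$n_*\le\frac E\sigma\le\frac{2n_L}{1+F(n_L)/f}\le\frac{8\Delta}9.$$

Now rescale lengths by $\sqrt{n_*}$ and rates by $n_*$, and rotate the plane so that $z_*=1$. Define

$$\alpha=1-\Delta,\quad A=\alpha-i\gamma,\quad\rho=|A|,\quad g=f/\rho,\quad\varepsilon=1-g,\quad d=\rho^2+2\alpha,$$

$$\delta=z-1,\quad\ell=|\delta|,\quad\xi=\mathrm{Re}\,\delta,\quad\nu=n-1=2\xi+\ell^2.$$

The term $if$ becomes $-gA$. Thus $V_\gamma=V_*+\varepsilon A$, where $V_*=\nu z+A\delta$ also has divergence $B$. Stationarity in (4) gives

$$\sigma=-\varepsilon d,\qquad D\equiv G'(1)=gd,\qquad G(1)-f^2=\varepsilon(g\rho^2-2\alpha). \tag{10}$$

In particular $d>0$. With $n_1=r_1^2=1-\varepsilon\rho^2/d$, direct expansion gives three forms of $w^2$:

$$\begin{aligned}w^2&=|V_\gamma|^2+\sigma(n-n_1)\\&=|V_*|^2+\varepsilon(2\nu A\cdot\delta-\rho^2\ell^2)\\&=g|V_*|^2+\varepsilon\nu^2(n+2\alpha).\end{aligned} \tag{11}$$

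If $\alpha<0$, then $G(1)-f^2$ has the sign of $\varepsilon$. Writing $a=-\alpha$, we are left with three cases:

- **A.** $\sigma<0$, $\varepsilon>0$ and $\alpha\ge0$.
- **B.** $\sigma<0$, $\varepsilon>0$, $n_*>n_H$ and $0<a<1/2$.
- **C.** $\sigma>0$, $\varepsilon<0$, $n_*<n_L$ and $a>1/2$.

In cases B and C, bistability limits $\varepsilon$. Put $b=|1-2a|$ and $\lambda=|n_1-1|=|\varepsilon|\rho^2/d$. The condition $\Delta^2\ge3\Gamma^2$ reads $D\le b^2/3$. Let $X$ be the distance from $n=1$ to $n_H$ in case B, or to $n_L$ in case C. Expanding $G$ in (10) gives

$$|\varepsilon|(g\rho^2+2a)=DX-bX^2+X^3,\qquad X\le X_c=\tfrac13\big(b-\sqrt{b^2-3D}\big). \tag{12}$$

The cubic is at most its value $bX_c^2-2X_c^3$ at the critical point $X_c$. This is at most $D^2/3b$, the difference being $X_c^2(b-3X_c)^2/3b$. Therefore

$$|\varepsilon|\le\lambda\le\frac D{3b}\,\frac{g\rho^2}{g\rho^2+2a}\le\frac b9. \tag{13}$$

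*Case A.* We find one field with divergence exactly $B$. At fixed $\alpha$ and $\gamma$, $w^2$ is affine in $\varepsilon$, and $\Gamma^2=\gamma^2-\varepsilon d\ge0$. The field $V_*$ works at $\varepsilon=0$. Since $|V|^2$ is convex, it suffices to treat the endpoint $\Gamma=0$, where $g\gamma^2=\varepsilon\alpha(\alpha+2)$. If $\alpha=0$, then $g=0$ there and $V=\nu z$ works. Otherwise define

$$s=\alpha+2,\quad u=\alpha+2\varepsilon,\quad m=s-2\varepsilon,\quad\Lambda=\varepsilon s+ig\gamma,$$

$$Q=\nu^2+2u\ell^2,\qquad S=(s^2+Q+4\Lambda\cdot\delta)^{1/2}.$$

Since $|\Lambda|^2=\varepsilon su$, we have $S^2\ge\nu^2+sm$, so $S>|\nu|$. Take

$$V=\Omega z-gA-\frac{i\gamma}2\nabla(n-S)=\Omega z-gA-\frac{i\gamma Z}S,\qquad Z=(S-\nu-u)z+gA.$$

A rotated gradient has no divergence, so $\operatorname{div}V=B$. Using $-E=\varepsilon\alpha(u+2)$, we find

$$\frac M{\varepsilon\alpha}=u+2-\frac{4\Lambda\cdot z}S-\frac{s|Z|^2}{gS^2}.$$

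Eliminate $A\cdot\delta$ from $|Z|^2$ by means of $S^2-(\nu+u)^2=s^2-u^2-4gA\cdot\delta$. The result is

$$|Z|^2=gsm-\tfrac12(S-\nu-s)^2(S-\nu+m)\le gsm.$$

Eliminating $\Lambda\cdot\delta$ through the definition of $S$ then gives

$$MS^2/\varepsilon\alpha\ge SQ-(S+m)(S-s)^2. \tag{14}$$

Write $2\Lambda\cdot\delta=k\sqrt Q$, so that $k^2\le2\varepsilon s$ and $c\equiv s^2-k^2\ge sm$. With $Y=\sqrt Q+k$ we have $S^2=Y^2+c$ and $S^2-s^2=\sqrt Q(Y+k)$. The Cauchy–Schwarz inequality gives

$$(Y+k)^2\le(S+s)(Y^2/S+k^2/s)=(S+s)^2(1-c/sS).$$

Hence $(S-s)^2\le Q(1-m/S)\le QS/(S+m)$, and (14) is nonnegative.

*Case B.* For $n\ge2a=1-b$, the last form in (11) gives $w^2\ge(1-\lambda/b)|V_*|^2$. The same bound holds for $n\le2a$, because $\varepsilon^2\rho^2=|\sigma|\lambda$ and

$$|V_*|^2\le(|V_\gamma|+\varepsilon\rho)^2\le w^2\left[1+\frac{\lambda}{n_1-n}\right].$$

Also $D=\Gamma^2-a(2-a)$ and $b^2=\Delta^2-3a(2-a)$. Thus (13) gives $\lambda/b\le\Gamma^2/3\Delta^2\le\gamma^2/(\Delta^2+\gamma^2)$. The field $V^-=\Delta V_*/(\Delta+i\gamma)$ therefore has $|V^-|\le w$. Its divergence is $4n\Delta^2/(\Delta^2+\gamma^2)-2\Delta\le B$.

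For $V^+$ we use $V_\gamma$ in $n<n_1$, where $M=\sigma(n-n_1)\ge0$. For $n\ge n_1$ put $s=a/\rho$, $c=\gamma/\rho$, $Y=r(2r-1)$ and

$$V^+=V_\gamma+\varepsilon\rho\big(s+i\sqrt{Y^2-s^2}\big)z/n.$$

The added field has no divergence except for a positive source on the circle $n=n_1$. Its modulus is $\varepsilon\rho(2r-1)$. Bounding its scalar product with $-gA$ by the product of the moduli gives

$$\frac M{\varepsilon\rho^2}\ge(r-1)^2\left[3-4\varepsilon-\frac{2s^2(2r+1)^2}N\right],\qquad N=Y-s^2+c\sqrt{Y^2-s^2}.$$

Here $d>0$ gives $s^2\le(1-b)/4$, and (13) gives $Y\ge(3n-1)/2\ge1-b/6$. For $r\le1$ we have $N\ge Y+Y^2-2s^2\ge3/2$ and $(2r+1)^2\le9$. For $r\ge1$ we have $N\ge2c^2Y\ge3Y/2$ and $(2r+1)^2\le9Y$. In both ranges the bracket is at least $3b-4\varepsilon\ge0$.

*Case C.* Put $e=-\varepsilon>0$, so that $V_*=V_\gamma+eA$. By (13), $n_1<\min(\Delta,2a)$. Since $g\rho^2+2a\ge D+2(b+1)$, Eq. (12) also gives

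$$e\le\frac{b^3}{9b^2+54(b+1)}. \tag{15}$$

Now $V_\gamma$ has $M\ge0$ outside the disk $n\le n_1$ and must be corrected inside it.

For $V^-$, return briefly to the unrotated axes and let $h=\mathrm{Im}\,V_\gamma=f-\gamma x+\Omega y$. For each $|x|<r_1$, let $y_x$ minimize $h_+^2+\sigma n$ over $y\ge0$, where $h_+=\max(h,0)$. Put $p(x)=h_+(x,y_x)$. Take $V^-=V_\gamma-ip(x)$ in the region $|x|<r_1$, $y>-\sqrt{n_1-x^2}$, and $V^-=V_\gamma$ elsewhere. This adds only a sink.

In that region $M=\sigma n-E+2ph-p^2$. For $y\ge0$ both $h$ and $M$ are convex in $y$, and $M$ is smallest at $y_x$. Since $h\ge f-F$, its value there is at least $(f-F)_+^2+\sigma n-E$. This is nonnegative by (4); if $F>f$, compare with a smaller $n$ at which $F=f$. For $y<0$ in the region, $\Omega<0$ and so $M(x,y)\ge M(x,-y)\ge0$.

For $V^+$ we use the rotated axes and distinguish three ranges of parameters. The first two rest on one identity. For complex $C$ and real $L\ge e^2\rho^2$, set

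$$J=|eA+C\delta|^2-e^2\rho^2,\quad\chi=\frac L{L+J},\quad\kappa=\frac\sigma L,\quad V=V_\gamma+\chi(eA+C\delta). \tag{16}$$

For $L>e^2\rho^2$, the added divergence is $2\chi^2(1-e^2\rho^2/L)\,\mathrm{Re}\,C$. Expansion gives

$$M/\chi=\mathcal Q+\frac{J^2(L-e^2\rho^2)}{L(L+J)},\qquad\mathcal Q=w^2-|V_*+C\delta|^2+\kappa\nu J.$$

By (11) and $\nu\ell^2=\nu^2-2\nu\xi$, the quantity $\mathcal Q$ is a quadratic form in $(\nu,\delta)$:

$$\mathcal Q=(\kappa|C|^2-2\,\mathrm{Re}\,C)\nu^2+2\nu\,\mathrm{Re}\big[(\bar C-e\bar A)(1-\kappa C)\delta\big]+(e\rho^2-2A\cdot C-|C|^2)\ell^2. \tag{17}$$

*(i) Either $b\le5/2$ and $2\gamma^2<\Delta$, or $b\ge5/2$ and $d\le3b/8$.* The inequality $2\gamma^2<\Delta$ is equivalent to $d<b(b-1)/4$. Both alternatives therefore imply $a>1$ and $d\le\min(3b/8,\,3b^2/20)$.

Choose $C=-d/[2(\bar A+1)]$ and $\kappa=2b/d$. Then $\mathrm{Re}\,C>0$, $|A+1|^2=1+d$ and $1-\kappa C=-A/(\bar A+1)$. The coefficient of $\nu^2$ in (17) is $\mu=d/[2(1+d)]$, and the determinant of the form is

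$$2\mu^2\left[d/4-\lambda(b+d)-2\lambda^2(1+d)\right].$$

To bound $\lambda$, note that $d/\rho^2\le3/11$ and $2a/\rho^2\ge8/11$. Equation (13) gives $\lambda\le g/8$, so $e\le3g/88$ and $g<1.036$. Then $D\le0.1554\,b^2$ and $X_c\le0.09\,b$. The cubic in (12) is thus at most $DX-0.91\,bX^2\le D^2/3.64b$. Since $g\rho^2/(g\rho^2+2a)\le0.588$, we obtain $\lambda\le0.168\,d/b$.

This ensures $L>e^2\rho^2$, which is equivalent to $\lambda<d/2b$. It also makes the bracket in the determinant at least $(0.25-0.231-0.017)d>0$. Hence (16) provides $V^+$.

*(ii) $b\ge5/2$ and $d>3b/8$.* Choose $C=\lambda$ and $L=e^2\rho^2$. The added field in (16) becomes a point source,

$$\sigma\frac{z-z_0}{|z-z_0|^2},\qquad z_0=1-\frac{dA}{\rho^2},\qquad R\equiv|z_0|=\sqrt{1+d},$$

and (17) reduces to $\mathcal Q=\lambda[(\rho^2-\lambda)\ell^2-\nu^2]$. Equation (13) gives $g\le1+b/9$ and $\lambda\le0.171\,d$. With $d>15/16$, this yields $r_1^2/R^2\le5/8$.

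On each ray from $z_0$, switch this field on where the ray enters the disk $n\le n_1$, and keep it until the ray reaches $|z|=R$. There its flux per unit polar angle is $\sigma/2$. Continue it radially outward as $\sigma z/2n$. Everywhere else use $V_\gamma$. The only added divergence is a source where the field is switched on. We check $M\ge0$ in three zones.

In the disk, $|\nu|\le(1+r_1)\ell$, so it suffices that $\rho^2\ge4+3\lambda$. This follows from $d(1-g/b)\ge3-b$. For $b\ge3$ that holds because $g\le b$. For $b\le3$, Eq. (15) gives $g\le12/11$, and $\frac38(b-\frac{12}{11})\ge3-b$.

Between the disk and $|z|=R$, a point on a ray passing at distance $h\le r_1$ from the origin satisfies

$$z\cdot z_0=h^2-\sqrt{(R^2-h^2)(n-h^2)}\le2n_1-n.$$

Hence $R\ell\ge(1-z)\cdot z_0\ge\nu+ad/\rho^2-2\lambda$. Moreover,

$$g\rho^2\le b^2/3+(1+b/9)(b+1)\le3b(b+1)/4=3ab/2,$$

so (13) gives $2\lambda\le ad/\rho^2$. Thus $\nu^2\le R^2\ell^2\le(\rho^2-\lambda)\ell^2$.

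Beyond $|z|=R$, the radial rays make an angle of at least $2\arccos(r_1/R)\ge75^\circ$ with $z_0$. The acute angle between $z_0$ and $-A$ has sine $\gamma/\rho R$. This is at most $1/2$, because $\gamma^2\le\Delta^2/3\le0.824\,a^2$ and $R^2\ge31/16$. So $-A\cdot z\le\rho r/\sqrt2$ on these rays. Using $e\le\lambda$ and $e\rho/R\le\lambda$,

$$\frac M\sigma=a-\lambda+\frac{gA\cdot z}n-\frac\sigma{4n}\ge a-2\lambda-\frac\rho{\sqrt2R}\ge\frac12+\frac{5b}{18}-\sqrt{\frac12+\frac{8b}{31}}>0.$$

*(iii) $b\le5/2$ and $2\gamma^2\ge\Delta$.* Use $V_*$ for $n<n_1$, where $M\ge0$ by (11). Outside, put $j=e\rho r_1$, $s=(A\cdot z)_+/\rho r$ and

$$V^+=V_\gamma+jsz/n+i(\gamma-f/r)_+z.$$

The added terms have no divergence for $n>n_1$, and the normal component can only jump upward at $n_1$. Treating radial and tangential components separately gives

$$M\ge\sigma(n-n_1)+(\gamma r-f)_+^2-2js\Omega+2j\rho s^2/r.$$

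We verify below that $2j<\gamma^2$. Let $n_2=f^2/(\gamma^2-2j)$ and $\Omega_2=n_2-\Delta$. Completing the square shows that $(\gamma r-f)_+^2\ge2j(n-n_2)_+$. Thus $M\ge0$ if $n\le\Delta$ or $\Omega_2\le0$. Otherwise, minimizing over $s$ gives $M\ge e[d(n-n_1)-r_1r\Omega_2^2/2]$. Since $(n-n_1)/r$ increases with $r$, it suffices that

$$r_1\sqrt\Delta\,\Omega_2^2\le2d(a-\lambda). \tag{18}$$

Here $a\le7/4$. Equation (15) gives $e\le0.064$, so $g\rho^2/(g\rho^2+2a)\le5/8$. Then (13) gives $\lambda\le\min(a/10,\sqrt d/8)$ and $r_1\le1.084$. Also $\Delta/\rho\le3/2$ and $d/\gamma^2\le b^2/\Delta^2\le1.3\,a/\Delta$. Consequently $2j/\gamma^2\le0.18$. Now

$$\Big(1-\frac{2j}{\gamma^2}\Big)\Omega_2=\frac{a(a-\gamma^2)}{\gamma^2}+\frac{\lambda d}{\gamma^2}\Big(2+e+\frac{2r_1\Delta}\rho\Big).$$

The first term is at most $a(a-1)/\Delta\le0.775\,a\sqrt d/\Delta$, because $d\ge(a-1)(a-\frac12)$. The second is at most $0.865\,a\sqrt d/\Delta$. Hence $\Omega_2\le2a\sqrt d/\Delta$. Inequality (18) follows, since $a/\Delta^{3/2}\le0.385$ gives $4r_1a/\Delta^{3/2}<1.8$. This completes the proof of (9), and hence of (7).

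Finally, we identify the convex hull. For $\sigma\ne0$, every minimizer of $U$ lies on the side of $2\Delta/3$ found above, where $\varepsilon(n+2\alpha)>0$. The last form in (11) then forces $\nu=V_*=0$, so the minimizer is unique. Thus $E$ is differentiable except possibly at $\gamma=\pm\Gamma$. At those two points the minimizers are the noiseless states and their mirror images. The hull therefore equals $I_s$ outside the two segments in (6). This proves the theorem. ∎

We now compare the result with Refs. [5,6]. The zero plateau in (6) corresponds to dividing the time between the two states. Its internal structure is set by the exponentially small switching rates and produces the observed variance peak. At an edge $q_j$ of the plateau, with $j=L,H$ and $G'(n_j)\ne0$, differentiating (10) and $q=g\gamma n_*$ gives the one-sided curvature

$$\frac\Theta{q_jI''(q_j)}=2k_BT\left[1-\frac{8\Gamma^2n_j(n_j-\Delta)}{G'(n_j)^2}\right].$$

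This is the intrastate ratio of variance to mean studied in Ref. [5]. It exceeds $2k_BT$ in the low state. Farther out the distribution is strongly non-Gaussian, with $I(q)\sim q^6/4f^6$ as $|q|\to\infty$.

Because $E$ is even, $I(-q)-I(q)=\Gamma q$ for all $q$. This is Eq. (1) with slope $1/k_BT$, as expected from Refs. [1,2], and it holds at the kinetic phase transition as well. The different slope inferred in Ref. [6] comes from continuing the Gaussian core of the distribution to negative work, where Eq. (6) shows that it does not apply.

The bistability hypothesis cannot simply be dropped. Fix $\Delta>0$ and $f^2>4\Delta^3/27$, which is the upper bifurcation threshold in the limit $\Gamma\to0$. The undamped flow $\dot z=-iV_0$ then has a single fixed point. In coordinates that place it at $z=1$, we have $V_0=\nu z+\alpha\delta$ with $0<\alpha<1$.

On a small closed orbit around this point, $\langle\mathrm{Re}\,V_0\rangle=0$, and $\alpha\langle\ell^2\rangle=2(\alpha+1)\langle\xi^2\rangle$ to leading order. Therefore

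$$(1+\alpha/2)\langle\nu\rangle=(\alpha-1)\langle\xi^2\rangle+O(\ell^3)<0.$$

The work over one period of this orbit vanishes. For the damped oscillator, following it costs $\Gamma^2\langle n\rangle/4$ per unit time, with $\langle n\rangle<1$. By contrast, the convex hull of $I_s$ at $q=0$ equals $E(0)/4=\Gamma^2[1+o(1)]/4$. For all sufficiently small $\Gamma$, a modulated vibration thus produces zero work with exponentially larger probability than any mixture of constant ones.

Equation (6) is a statement at leading exponential order within the rotating-wave description. The prefactors remain to be found, as does the rate function in the modulated regime. The oscillator of Ref. [6] could test both regimes by recording the two quadratures during intervals of unusually small work.
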